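\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}_P}
\newcommand{\tors}{\mathcal{A}_1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\erre}{\mathbb{R}}

\begin{document}

\title[Torsional rigidity of arbitrary domains]
{Torsional rigidity of arbitrary domains\\ in submanifolds with controlled geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
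Let $P^m$ be a minimal submanifold, of any codimension, of a Cartan--Hadamard
manifold with sectional curvatures at most $b\le 0$. We show that the torsional
rigidity of every precompact domain in $P$ is at most $1+O(m^{-1}\log m)$ times
that of its Schwarz symmetrization in the space form of curvature $b$. The factor
depends only on $m$ and cannot be smaller than $1$. Hurtado, Markvorsen and Palmer
proved the comparison, with factor $1$, for extrinsic balls. Our proof rests on an
asymptotically sharp hyperbolic isoperimetric inequality for submanifolds, and it
allows bounded mean curvature. For $b<0$ and large $m$ we obtain the Euclidean
Saint-Venant inequality with no loss, except for very small domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a precompact domain in a Riemannian manifold $P^m$, $m\ge2$. The mean
exit time $E$ of Brownian motion from $D$ solves
\[
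\Delta^P E=-1\ \text{ in } D,\qquad E=0\ \text{ on }\partial D,
\]
and its integral $\tors(D)=\int_D E$ is the \emph{torsional rigidity} of $D$. The
Saint-Venant inequality says that, in a space form $\mathbb K^m(b)$, geodesic balls
have the largest torsional rigidity for their volume.

Hurtado, Markvorsen and Palmer \cite[Theorem 5.3]{HMP}, building on \cite{MP},
carried this comparison over to submanifolds $P\subset N$ whose radial mean
curvature and ambient radial sectional curvatures are bounded from above. In the
basic case where $P$ is minimal and $N$ is a Cartan--Hadamard manifold with
$K_N\le b\le0$, their theorem reads
\begin{equation}\label{SV}
\tors(D)\le\tors(B^b_T),
\end{equation}
where $B^b_T\subset\mathbb K^m(b)$ is the ball with the same volume as $D$. Here
$D$ must be an \emph{extrinsic ball} centered on $P$. The refinements in
\cite{HMP2} and \cite{PS} also concern metric balls.

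One would like \eqref{SV} for all domains. We prove it up to a factor which tends
to $1$ with the dimension. There is an absolute constant $C_0$ such that
\begin{equation}\label{intro}
\tors(D)\le m^{2C_0/m}\,\tors(B^b_T)
\end{equation}
for \emph{every} domain $D\subset P$, every $b\le0$ and every codimension. This is
Theorem \ref{main}, which also covers bounded mean curvature and gives an explicit
factor $1+O(1/m)$ for $b=0$. If $K_N\le-1$ and $m$ is large, the comparison with
the Euclidean ball of the same volume holds with factor exactly $1$, provided the
radius of that ball exceeds a constant times $\sqrt{\log m/m}$ (Theorem
\ref{exact}). We have not been able to remove the factor from \eqref{intro}.

Comparison for all domains is a matter of isoperimetry. For $P=N$ the sharp
isoperimetric inequality is the generalized Cartan--Hadamard conjecture, settled in
\cite{O1}; see also \cite{CGW}, \cite{O2} for minimal fillings, and \cite{GP} for
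the Poisson equation. For minimal submanifolds of $\erre^n$, the sharp inequality is
due to Brendle \cite{Br} in codimension at most two, to Han and Xu \cite{HX} in
codimension at most four, and to Li, Wu and Zhou \cite{LWZ} for surfaces. Impera,
Rimoldi and Veronelli \cite{IRV} obtain the \emph{Euclidean} inequality in
hyperbolic space, in codimension at most four. The \emph{hyperbolic} inequality was
proved by Choe and Gulliver \cite{CG} and by Choe \cite{Ch} for surfaces with
radially connected boundary.

In our generality there is the inequality of Hoffman and Spruck \cite{HS}, which
misses the Euclidean constant by a factor exponential in $m$. There is also the
logarithmic Sobolev inequality of Chen and Ma \cite{CM}, which has the sharp
constant and detects negative curvature. It bounds the fundamental tone
$\lambda_1$, but the step $\tors\le\Vol/\lambda_1$ loses a factor which tends to
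$4$ on Euclidean balls. Theorem \ref{isop} below is an $L^1$ counterpart of their
inequality, and it is sharp in the limit $m\to\infty$, uniformly in the volume.

To prove it, we locate a random point of the domain by noisy observations, each
made from the center of mass of its conditional distribution. If the boundary is
small, the point is hard to locate. Each observation is then informative, and this
forces the volume to be large. The scheme adapts Eldan's stochastic localization
\cite{El}, in the information-theoretic form of \cite{EM}, to curved spaces. We use
versions of the relation between information and estimation error \cite{GSV}, of
the van Trees inequality \cite{VT}, and of Efroimovich's inequality as derived in
\cite{ALPC}. For other functional inequalities obtained from estimation theory, see
\cite{LZ}. Centers of mass are differentiated in the manner of \cite{Ka} and
\cite{BCG}. The versions we need are proved below.

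\subsection*{Outline of the paper}
Section 2 collects the comparison tools and sets up the observations. The
isoperimetric inequalities are proved in Section 3, and Section 4 recalls how they
control the Poisson equation. Section 5 contains the bounds on the torsional
rigidity. Section 6 treats the averaged mean exit time of large domains.

\section{Preliminaries and Comparison Setting}

Throughout, $N^n$ is complete and simply connected with $K_N\le b\le0$, and $P^m$
is an immersed submanifold with normalized mean curvature vector $H_P$. We do not
assume that $P$ is complete or orientable. A \emph{domain} is a precompact open
subset of $P$ with smooth boundary, not necessarily connected. The distance in $N$
is denoted by $d$, and gradients of functions on $P$ are taken in $P$.

For a vector field $M$ of $N$ along $P$ we put
$\Div M=\sum_i\langle\nabla_{v_i}M,v_i\rangle$, where $\{v_i\}$ is an orthonormal
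basis of $T_xP$. For linear maps defined on $T_xP$ or $T_xN$ we write
$\langle B,B'\rangle=\sum_i\langle Bv_i,B'v_i\rangle$ and
$\|B\|^2=\langle B,B\rangle$.

\subsection{Model spaces}
Let $q_b(r)=\Vol(B^b_r)/\Vol(\partial B^b_r)$. This function is increasing, and by
\cite[Proposition 2.6]{HMP},
\begin{equation}\label{model}
\tors(B^b_T)=\int_{B^b_T}q_b(r)^2 .
\end{equation}
Let $\omega_m$ be the volume of the unit ball in $\erre^m$. The \emph{volume
radius} $R_F$ of a set $F$ is defined by $\Vol(F)=\omega_mR_F^m$.

\begin{lemma}\label{profile}
If $\Vol(B^b_T)=\omega_mR^m$, then $1/q_b(T)\le m\sqrt{R^{-2}+|b|}$.
\end{lemma}

\begin{proof}
Equality holds for $b=0$, so let $b=-1$. Since $1\le\cosh r\le\cosh T$ on $[0,T]$,
\[
\frac{\sinh^mT}{\cosh T}\le R^m=m\int_0^T\sinh^{m-1}r\,dr\le\sinh^mT .
\]
Hence $1/q_b(T)\le m\coth T$ and $R\le\sinh T$.
\end{proof}

\subsection{Distance comparison}
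By scaling we only need $b\in\{0,-1\}$. With $r=d(x,y)$, put $w(r)=r$ and
$\Psi(x,y)=r^2/2$ if $b=0$, and put $w(r)=\sinh r$ and $\Psi(x,y)=\cosh r$ if
$b=-1$. The function $\Psi$ is smooth on $N\times N$. Define
\[
\phi_y(x)=-\nabla_y\Psi(x,y)=\frac{w(r)}{r}\exp_y^{-1}x\in T_yN .
\]
The Hessian, Rauch and hinge comparison theorems (see \cite{CE}, \cite{Ka}) give
the following.

\begin{enumerate}
\item[(C1)] The Hessian of $\Psi(\cdot,y)$ at $x$ is at least $w'(r)\Id$, and it
maps $\phi_x(y)$ to $w'(r)\phi_x(y)$.
\item[(C2)] For $v\in T_xN$ we have
$|d\phi_y(v)|^2\le|v|^2+|b|\langle v,\phi_x(y)\rangle^2$. The maps $(d\phi_y)_x$
and $(d\phi_x)_y$ are adjoint, being mixed derivatives of $-\Psi$.
\item[(C3)] If $b=0$, then $d(x,z)\ge|\phi_y(x)-\phi_y(z)|$. If $b=-1$, then
\[
\cosh d(x,z)\ge\cosh d(x,y)\cosh d(y,z)-\langle\phi_y(x),\phi_y(z)\rangle .
\]
\end{enumerate}

For a random point $X$ in a closed ball of $N$, the strictly convex function
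$y\mapsto\EE\Psi(X,y)$ has a unique minimum point $z$, which we call the
\emph{center} of $X$. It lies in the ball, depends continuously on the law of $X$,
and satisfies $\EE\phi_z(X)=0$.

\subsection{Cheeger sets}
For a precompact set $F\subset P$ of finite perimeter, put
\[
\PP(F)=\Per(F)+m\int_F|H_P| .
\]
We use standard facts on such sets from \cite{Mag}. We also use the local Sobolev
inequality
\begin{equation}\label{local}
\|f\|_{m/(m-1)}\le A_D\big(|Df|(P)+\|f\|_1\big)
\end{equation}
for $BV$ functions supported in the closure of a fixed domain $D$.

\begin{lemma}\label{cheeger}
Every domain $D$ contains a nonempty open set $\Omega$ of finite perimeter with
\[
0<\beta:=\frac{\PP(\Omega)}{\Vol(\Omega)}\le\frac{\PP(D)}{\Vol(D)}
\]
and with the following properties. Let $\mu$ be the normalized volume on $\Omega$,
and define a measure $\nu$ of mass $\beta$ by
\[
\int\varphi\,d\nu=\frac1{\Vol(\Omega)}
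\Big(\int_{\partial^*\Omega}\varphi+m\int_\Omega|H_P|\varphi\Big).
\]
If $M$ is a smooth vector field along $P$ and $\varphi\ge|M|$ is locally
Lipschitz, then
\begin{equation}\label{key}
\int\big(\Div M-|\nabla\varphi|\big)\,d\mu\le\beta\int\varphi\,d\mu .
\end{equation}
If $K_N\le-1$, then $\beta\ge m-1$.
\end{lemma}

\begin{proof}
Minimize $\PP(F)/\Vol(F)$ over the subsets of $D$ of positive volume. By
\eqref{local}, the volumes along a minimizing sequence stay away from zero.
Compactness and lower semicontinuity in $BV$ therefore give a minimizer $\Omega$.
It also minimizes $\Per(F)+\int_F(m|H_P|-\beta)$, so it is an almost minimizer of
perimeter in $D$. By the density estimates \cite[Theorem 21.11]{Mag}, whose proof
applies in coordinates, $\Omega$ agrees with an open set up to measure zero.

The divergence theorem gives $\int\Div M\,d\mu\le\int|M|\,d\nu$. Next, let
$\ell>\sup_D\varphi$. Apply $\PP\ge\beta\Vol$ to the superlevel sets of
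$(\ell-\varphi)1_\Omega$. By the coarea formula,
\[
\int|\nabla\varphi|\,d\mu+\int(\ell-\varphi)\,d\nu
\ge\beta\int(\ell-\varphi)\,d\mu .
\]
The terms containing $\ell$ cancel, and \eqref{key} follows.

Finally, let $r$ be the distance from a fixed point and let $\varphi$ be constant.
The field $M=r\nabla^Nr$ has $\Div M\ge m$, so $\beta>0$. If $K_N\le-1$, the field
$M=\tanh r\,\nabla^Nr$ has $\Div M\ge m-1$ by (C1), so $\beta\ge m-1$.
\end{proof}

\subsection{The observation scheme}\label{scheme}
Fix $\Omega$, a step $\delta>0$, and a global orthonormal frame identifying each
$T_yN$ with $\erre^n$. Let $X$ have law $\mu$. Let $G_1,G_2,\dots$ be standard
Gaussian vectors in $\erre^n$, with density $g$, independent of each other and of
$X$. Recursively, let $z_k$ be the center of the conditional law of $X$ given
$Y_1,\dots,Y_k$, and put
\[
Y_{k+1}=\sqrt\delta\,\phi_{z_k}(X)+G_{k+1}.
\]
All the $z_k$ lie in a fixed ball. Given $X=x$, the vector $Y=(Y_1,\dots,Y_k)$ has
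density
\[
p(x,y)=\prod_{j<k}g\big(y_{j+1}-\sqrt\delta\,\phi_{z_j(y)}(x)\big).
\]
This formula defines a probability law for every $x\in P$, and we denote its
expectation by $\EE_x$. The density is smooth in $x$, and its $x$-derivatives are
locally dominated by integrable functions of $y$. We may therefore differentiate
under $\EE_x$. Put
\[
S=\nabla_x\log p(x,Y),\qquad J(x)=\EE_x[S\otimes S],\qquad
f(x)=\frac{p(x,Y)}{\int p(\cdot,Y)\,d\mu}.
\]
Thus $f$ is the conditional density of $X$ with respect to $\mu$. For every $x$
and every integrable function $\Phi$ of the observations,
\begin{equation}\label{bayes}
\nabla f=fS,\qquad \EE[f(x)\Phi(Y)]=\EE_x\Phi(Y).
\end{equation}
The elapsed time, the error, the accumulated error and the information are
\[
t=k\delta,\qquad e_k=\EE|\phi_{z_k}(X)|^2,\qquad
\Lambda_k=\delta\sum_{j<k}e_j,\qquad I_k=\EE\int f\log f\,d\mu .
\]

\begin{lemma}\label{obs}
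\begin{enumerate}
\item[(a)] We have $\EE_xS=0$. If $b=0$, then $J\le t\Id$. If $b=-1$, then
$J\le t\Id+J'$, where $J'\ge0$ and $\int\tr J'\,d\mu=\Lambda_k$.
\item[(b)] We have $I_k\ge\frac12\Lambda_k-At\delta$, with $A$ independent of $k$
and $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\EE_x$, and for $v\in T_xP$,
\[
\langle S,v\rangle=\sqrt\delta\sum_{j<k}\langle d\phi_{z_j}(v),G_{j+1}\rangle
\]
is a sum of martingale differences. It has mean zero and variance
$\delta\sum_{j<k}\EE_x|d\phi_{z_j}(v)|^2$. Now use (C2). For $b=-1$ the excess
over $t|v|^2$ is at most $\delta\sum_{j<k}\EE_x\langle v,\phi_x(z_j)\rangle^2$.
The trace of this form has $\mu$-integral at most $\Lambda_k$, and we enlarge the
form to obtain equality.

(b) Condition on $Y_1,\dots,Y_k$. Then $U=\phi_{z_k}(X)$ has mean zero and is
bounded by a constant $\ell$. Let $\bar g$ be the conditional density of
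$Y_{k+1}$. The increment $I_{k+1}-I_k$ is the mean of the conditional expectation
\[
\EE\log\frac{g(Y_{k+1}-\sqrt\delta\,U)}{\bar g(Y_{k+1})}
=\frac\delta2\,\EE|U|^2-\int\bar g\log\frac{\bar g}{g}.
\]
If $U'$ is an independent copy of $U$, the inequalities of Jensen and Hoeffding
give
\[
\int\bar g\log\frac{\bar g}g\le\log\int\frac{\bar g^2}g
=\log\EE\, e^{\delta\langle U,U'\rangle}\le\frac{\delta^2\ell^4}2 .
\]
Summing over the steps proves (b).
\end{proof}

\section{Isoperimetric results}

Define
\begin{equation}\label{cm}
c_m=\frac{(2\pi e)^{m/2}}{\omega_m}\,
(m+1)^{-\frac{(m+1)(m^2+1)}{2m^2}}\,e^{-\frac{m-1}{2m}} .
\end{equation}
By Stirling's formula, $c_m\to\sqrt\pi/e=0.652\ldots$ Moreover $c_m>1/2$ for all
$m\ge2$. Indeed $c_2=0.539\ldots$, and for $m\ge3$ the bounds
$\omega_m\le(2\pi e/m)^{m/2}/\sqrt{\pi m}$ and
$(m+1)\log(1+\frac1m)\le1+\frac1{2m}$ give
\[
2\log c_m\ge\log\pi-2+\frac1{2m}-\frac{m+1}{m^2}\log(m+1)
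>\log\pi-2.51>-2\log2 .
\]

\begin{theorem}\label{isop}
There is an absolute constant $C_0$ such that every domain $D\subset P$ satisfies
\begin{enumerate}
\item[(i)] $\displaystyle\frac{\PP(D)}{\Vol(D)}\ge c_m^{1/m}\,\frac m{R_D}$,
\item[(ii)] $\displaystyle\frac{\PP(D)}{\Vol(D)}\ge
m^{-C_0/m}\;m\sqrt{R_D^{-2}+|b|}$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be given by Lemma \ref{cheeger}. Since $R_\Omega\le R_D$, it is enough
to prove both lower bounds for $\beta$, with $R_\Omega$ in place of $R_D$. Part (i)
is an ingredient of part (ii).

\subsection{The flat model}
Here we use only $K_N\le0$. We rescale so that $\beta=m$ and run the scheme with
$b=0$. We need a lower bound for the error and an upper bound for the information.
Their proofs follow that of (i).

\begin{proposition}\label{flaterror}
If $0<a<1$ and $k\delta\le t(a):=(1-a)(1+ma)/a^2$, then
\[
e_k\ge\frac{a^2(m-a)}{1+ma}.
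\]
\end{proposition}

\begin{proposition}\label{info}
As $t=k\delta\to\infty$, uniformly in $\delta$,
\[
I_k\le\log\Vol(\Omega)+\frac m2\log\frac t{2\pi e}+o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{isop} (i)]
The function $t(a)$ is a decreasing bijection from $(0,1]$ to $[0,\infty)$, with
$-t'(a)=(2+(m-1)a)/a^3$. Fix $t=t(a_0)$ and let $\delta=t/k\to0$. By Lemma
\ref{obs}(b) and Proposition \ref{flaterror},
\begin{align*}
\liminf_{k\to\infty}2I_k
&\ge\int_{a_0}^1\frac{(m-a)(2+(m-1)a)}{a(1+ma)}\,da\\
&=\int_{a_0}^1\Big(\frac{2m}a-\frac{(m+1)(m^2+1)}{m(1+ma)}-\frac{m-1}m\Big)da .
\end{align*}
As $a_0\to0$ we have $t\sim a_0^{-2}$, so this equals
\[
m\log t-\frac{(m+1)(m^2+1)}{m^2}\log(m+1)-\frac{m-1}m+o(1).
\]
Comparison with Proposition \ref{info} gives $\Vol(\Omega)\ge c_m\omega_m$. Since
$\beta=m$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flaterror}]
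Write $z=z_k$, and let $c=c(x)$ be the center of $z$ under $\EE_x$. Put
$\rho=d(x,c)$ and $\sigma^2=\EE_x|\phi_c(z)|^2$. Since $\EE_x\phi_c(z)=0$, (C3)
gives
\begin{equation}\label{pyth}
e_k\ge\int(\rho^2+\sigma^2)\,d\mu .
\end{equation}
Let $B$ be the inverse of the Hessian of $\EE_x\Psi(\cdot,z)$ at $c$, so that
$0<B\le\Id$. By the implicit function theorem $c$ is smooth, and
$dc(v)=B\,\EE_x[\langle S,v\rangle\phi_c(z)]$. The field $M=-\phi_x(c)$ has length
$\rho$ and satisfies
\[
\nabla_vM=\HH v-LB\,\EE_x[\langle S,v\rangle\phi_c(z)] .
\]
Here $\HH$ is the Hessian of $\Psi(\cdot,c)$ at $x$, and $L=(d\phi_x)_c$ is a
contraction by (C2).

Put $U=M/a$ and $\varphi=\frac a2(1+|U|^2)\ge|M|$. At each point choose a unit
vector $Z\in T_xP$ with $|\nabla\varphi|=\langle\nabla_ZM,U\rangle$, and let
$\Theta v=v-\langle v,Z\rangle U$. Then
\[
\Div M-|\nabla\varphi|=\langle\nabla M,\Theta\rangle,\qquad
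\|\Theta\|^2=m-2\langle U,Z\rangle+|U|^2 .
\]
By (C1), $\langle\HH,\Theta\rangle\ge m-\langle U,Z\rangle$. By Lemma
\ref{obs}(a),
\[
2\,\EE_x\langle LB\phi_c(z),\Theta S\rangle\le2\sigma\sqrt t\,\|\Theta\|
\le\frac{t\sigma^2}{1-a}+(1-a)\|\Theta\|^2 .
\]
Consequently
\begin{align*}
2\langle\nabla M,\Theta\rangle
&\ge m(1+a)-2a\langle U,Z\rangle-(1-a)|U|^2-\frac{t\sigma^2}{1-a}\\
&\ge m(1+a)-a-|U|^2-\frac{t\sigma^2}{1-a}.
\end{align*}
Inserting this into \eqref{key}, with $\beta=m$, we obtain
\[
m-a\le\int\Big((1+ma)|U|^2+\frac{t\sigma^2}{1-a}\Big)d\mu
\le\frac{1+ma}{a^2}\int(\rho^2+\sigma^2)\,d\mu .
\]
Now apply \eqref{pyth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{info}]
Let $\varrho=f1_\Omega/\Vol(\Omega)$, so that
\[
I_k=\log\Vol(\Omega)+\EE\int_P\varrho\log\varrho .
\]
By \eqref{bayes} and Lemma \ref{obs}(a), at every point of $P$,
\begin{equation}\label{moments}
\EE f=1,\quad\EE\nabla f=0,\quad\EE\frac{|\nabla f|^2}f\le mt,\quad
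\EE|\nabla f|\le\sqrt{mt}.
\end{equation}
Fix $0<\varepsilon<1$. Below, the constants $A$ do not depend on $\varepsilon$,
$t$, $\delta$, and the constants $A_\varepsilon$ do not depend on $t$, $\delta$.

Since $\Omega$ is open, we can choose finitely many disjoint
$(1+\varepsilon)$-bi-Lipschitz coordinate balls in $\Omega$, and smooth functions
$0\le\eta_i\le1$ compactly supported in them, with the following property. If
$\chi_i=\eta_i^2$ and $\chi_0=1-\sum_{i\ge1}\chi_i$, then
$\mu\{\chi_0>0\}<\varepsilon$. Put $p_i=\int\chi_i\,d\mu$. At most two of the
$\chi_i$ are nonzero at any point, so
\begin{equation}\label{split}
\EE\int\varrho\log\varrho\le
\sum_{i\ge0}\EE\int\chi_i\varrho\log(\chi_i\varrho)+\varepsilon\log2 .
\end{equation}

For $u\ge0$ on $\erre^m$ with $\int u\le1$, the logarithmic Sobolev inequality
\cite{Gr} gives
\[
\int u\log u\le\frac1{2t}\int\frac{|\nabla u|^2}u
+\Big(\frac m2\log\frac t{2\pi}-m\Big)\int u .
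\]
For $i\ge1$, apply this in the $i$-th chart to $u=\chi_i\theta\varrho$, where
$\theta$ is the volume density. Then $|\log\theta|\le A\varepsilon$. By
\eqref{moments} the cross term in $|\nabla u|^2/u$ has mean zero, and
$\EE\int|\nabla u|^2/u\le(1+\varepsilon)^2mt\,p_i+A_\varepsilon$. Hence
\[
\EE\int\chi_i\varrho\log(\chi_i\varrho)
\le p_i\Big(\frac m2\log\frac t{2\pi e}+A\varepsilon\Big)+\frac{A_\varepsilon}t .
\]

For $u=\chi_0\varrho$, of mass $p\le1$, Jensen's inequality and the bound
$\log x\le x/\sqrt t+\log\sqrt t$ give
\[
\int u\log u\le mp\log\frac{\|u\|_{m/(m-1)}}p
\le\frac m{\sqrt t}\|u\|_{m/(m-1)}+\frac{mp}2\log t .
\]
By \eqref{moments}, $\EE p=p_0$ and
$\EE|Du|(P)\le p_0\sqrt{mt}+A_\varepsilon$. So \eqref{local} yields
\[
\EE\int u\log u\le p_0\Big(\frac m2\log\frac t{2\pi e}+A\Big)
+\frac{A_\varepsilon}{\sqrt t}.
\]
Since $p_0<\varepsilon$ and $\sum_{i\ge0} p_i=1$, the right side of \eqref{split}
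is at most $\frac m2\log\frac t{2\pi e}+A\varepsilon+A_\varepsilon/\sqrt t$ for
$t\ge1$. As $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

By the coarea formula and approximation, part (i) implies that every compactly
supported $u\ge0$ in $BV(P)$ satisfies
\begin{equation}\label{sobolev}
m(c_m\omega_m)^{1/m}\|u\|_{m/(m-1)}\le|Du|(P)+m\int_P|H_P|\,u .
\end{equation}

\subsection{The hyperbolic model}
For $b=0$, part (ii) follows from part (i) once $C_0\ge1$. We therefore assume
$K_N\le-1$ and run the scheme with $b=-1$. Negative curvature enters through the
term $1$ on the left side of the next estimate.

\begin{proposition}\label{hyperror}
There is an absolute constant $C_1\ge1$ such that, for $m>C_1$,
\begin{equation}\label{hyp}
(m-C_1)^2\Big(1+\frac1{e_k}\Big)\le\beta^2+s_k,\qquad
s_k:=(m+C_1)k\delta+C_1\Lambda_k .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{isop} (ii)]
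Lemma \ref{cheeger} gives $m\le2\beta$, and part (i) gives
$m^2R_\Omega^{-2}\le2\beta^2$. Hence $6\beta^2\ge m^2(R_\Omega^{-2}+1)$. For large
$C_0$ this settles the dimensions $m<6C_1$.

Let $m\ge6C_1$ and put
\[
\lambda=\frac{(m-C_1)^2}{m(m+C_1)}\ge1-\frac{3C_1}m,\qquad
\gamma^2=\beta^2-\lambda m^2 .
\]
Since $\beta\ge m-1\ge m-C_1$, we have $\lambda m^2\le\frac m{m+1}\beta^2$, that
is,
\begin{equation}\label{gamma}
\gamma^2\ge\beta^2/(m+1).
\end{equation}
By \eqref{hyp},
\[
s_{k+1}-s_k=\delta e_k\Big(\frac{m+C_1}{e_k}+C_1\Big)
\le(\Lambda_{k+1}-\Lambda_k)\,\frac{\gamma^2+s_k}{\lambda m}.
\]
Using $\log(1+x)\le x$ and summing, we get
$\Lambda_k\ge\lambda m\log(1+s_k/\gamma^2)$.

Let $k$ be the first index with $s_k\ge m^2\beta^2$. The errors $e_j$ are
uniformly bounded. So, as $\delta\to0$, the time $k\delta$ stays bounded and
$s_k\to m^2\beta^2$. Lemma \ref{obs}(b) now gives
\begin{equation}\label{lower}
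I_k\ge\lambda m\log(m\beta/\gamma)-o(1).
\end{equation}

For an upper bound, put $\beta_0=c_m^{1/m}m/R_\Omega$ and let $\|f\|_*$ be the
norm of $f$ in $L^{m/(m-1)}(\mu)$. Inequality \eqref{sobolev}, applied to
$f1_\Omega$, reads
\[
\beta_0\|f\|_*\le\int|\nabla f|\,d\mu+\int f\,d\nu .
\]
By \eqref{bayes} and Lemma \ref{obs}(a), the right side has expectation at most
\[
\Big(\int\tr J\,d\mu\Big)^{1/2}+\beta\le\sqrt{s_k}+\beta .
\]
Two applications of Jensen's inequality give
\begin{equation}\label{upper}
I_k\le m\,\EE\log\|f\|_*\le m\log\frac{\sqrt{s_k}+\beta}{\beta_0}.
\end{equation}

Letting $\delta\to0$ in \eqref{lower} and \eqref{upper}, we find
$(m\beta/\gamma)^\lambda\le(m+1)\beta/\beta_0$. By \eqref{gamma},
\[
\beta_0\le\frac{m+1}m\Big(\frac{m\beta}\gamma\Big)^{1-\lambda}\gamma
\le\frac{m+1}m\big(m\sqrt{m+1}\big)^{3C_1/m}\gamma .
\]
Recall that $c_m>1/2$. For a suitable absolute $C_0$ we therefore have both
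$\gamma\ge m^{-C_0/m}m/R_\Omega$ and $\lambda\ge m^{-2C_0/m}$. Thus
\[
\beta^2=\gamma^2+\lambda m^2\ge m^{-2C_0/m}\,m^2(R_\Omega^{-2}+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperror}]
Here $C$ denotes absolute constants. Call a linear map $F$ \emph{almost
contracting} if $F^*F\le\Id+Q'$ for some $Q'\ge0$ with $\tr Q'\le C$.
Equivalently, its singular values $\lambda_i$ satisfy
$\sum(\lambda_i^2-1)_+\le C$. Such a map has operator norm at most $C$. The class
is closed under restriction and, with a larger constant, under composition. If $F$
is defined on $T_xP$, then $\|F\|^2\le m+C$.

\smallskip
\emph{Step 1. An anchored center.} Write $z=z_k$, and let $c=c(x)$ minimize
\begin{equation}\label{anchor}
y\longmapsto\cosh d(x,y)+\EE_x\log\cosh d(y,z).
\end{equation}
The first term keeps the Hessian away from zero. Let
$\tau=-\phi_c(z)/\cosh d(c,z)$ be the gradient of $\log\cosh d(\cdot,z)$ at $c$.
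Its length is $\tanh d(c,z)<1$. Put
\[
\bar\tau=\EE_x\tau,\quad Q=\EE_x[\tau\otimes\tau],\quad
\sigma^2=\EE_x|\tau-\bar\tau|^2,\quad\rho=d(x,c).
\]
The minimum condition is $\phi_c(x)=\bar\tau$. Hence
\[
\tr Q=\sinh^2\rho+\sigma^2<1 .
\]
We also put
\[
u=1+\cosh\rho,\qquad\alpha=\cosh\rho-\frac1u\ge\frac12,
\qquad\text{so that}\quad\alpha u=\cosh\rho+\sinh^2\rho .
\]
By (C1), the function \eqref{anchor} is proper and strictly convex, and its Hessian
at $c$ is at least $u\Id-Q$. Since $u\ge2$ and $Q\le\Id$, the inverse $B$ of this
Hessian satisfies $0<uB\le\Id+Q$. Comparing eigenvalues, we see that $uB$ is almost
contracting.

Let $L=(d\phi_x)_c$. By (C2) and $\sinh\rho<1$, its adjoint $L^*$ is almost
contracting. The map $c$ is smooth, and differentiation of the minimum condition
gives
\[
dc(v)=BL^*v-B\,\EE_x[\langle S,v\rangle(\tau-\bar\tau)] ,
\]
where we used $\EE_xS=0$.

\smallskip
\emph{Step 2. The vector field.} Let $M_0=-\phi_x(c)$ and $M=M_0/\alpha$. If $\HH$
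is the Hessian of $\Psi(\cdot,c)$ at $x$, then $\nabla M_0=\HH-L\,dc$.

The factor $\alpha$ is a fixed smooth function of $|M_0|^2=\sinh^2\rho\in[0,1]$.
Where $M\ne0$, write $\xi=M/|M|$. Then
\[
\alpha\nabla_vM=\nabla_vM_0-\zeta\langle\nabla_vM_0,\xi\rangle\xi,
\qquad|\zeta|\le C,
\]
and $|\nabla|M||=\langle\nabla_{Z_0}M,\xi\rangle$ for a unit vector $Z_0\in T_xP$.
Let $Z=\zeta\xi^\top+(1-\zeta)Z_0$, where $\xi^\top$ is the part of $\xi$ tangent
to $P$, and let $\Theta v=v-\langle v,Z\rangle\xi$. Then $|Z|\le C$ and
\begin{equation}\label{theta}
\alpha\big(\Div M-|\nabla|M||\big)=\langle\nabla M_0,\Theta\rangle .
\end{equation}
Almost everywhere on $\{M=0\}$, \eqref{theta} holds with $\Theta v=v$. The map
$\Theta$ is almost contracting, because
$|\Theta v|^2\le|v|^2+2\langle v,Z\rangle^2+\langle v,\xi\rangle^2$. Hence so is
$\Xi=uBL^*\Theta$.

By Step 1,
\[
\langle\nabla M_0,\Theta\rangle=\langle\HH,\Theta\rangle
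-\frac1u\langle L^*,\Xi\rangle+\frac1u\,\EE_x\langle\tau-\bar\tau,\Xi S\rangle .
\]
By (C1), $\HH\ge\cosh\rho\,\Id$ and $\HH\xi=\cosh\rho\,\xi$. Therefore
$\langle\HH,\Theta\rangle\ge m\cosh\rho-C$. Next,
$\langle L^*,\Xi\rangle\le\|L^*\|\,\|\Xi\|\le m+C$. Finally, Lemma \ref{obs}(a)
gives
\[
\EE_x|\Xi S|^2=\tr(\Xi J\Xi^*)\le(m+C)t+C\tr J' .
\]
Dividing \eqref{theta} by $\alpha$, we conclude that almost everywhere
\[
\Div M-|\nabla|M||\ge m-C_1-\frac\sigma{\alpha u}\sqrt{(m+C_1)t+C_1\tr J'}
\]
for an absolute $C_1\ge1$. Apply \eqref{key} with $\varphi=|M|$, and then the
Cauchy--Schwarz inequality. For $m>C_1$ the result is
\begin{equation}\label{CR}
(m-C_1)^2\le(\beta^2+s_k)\int V\,d\mu,\qquad
V:=|M|^2+\frac{\sigma^2}{(\alpha u)^2}.
\end{equation}

\smallskip
\emph{Step 3. Comparison of $V$ with the error.} Expanding both sides shows that
$(\alpha u)^2-u^2\sinh^2\rho=1-\sinh^2\rho$. Hence
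\[
1-V=\frac{1-\tr Q}{(\alpha u)^2}=\frac{\EE_x\cosh^{-2}d(c,z)}{(\alpha u)^2}.
\]
On the other hand, (C3) and $\phi_c(x)=\bar\tau$ give
\[
\EE_x\frac{\cosh d(x,z)}{\cosh d(c,z)}
\ge\cosh\rho+\EE_x\langle\bar\tau,\tau\rangle=\alpha u .
\]
By the Cauchy--Schwarz inequality, $(1-V)\,\EE_x\cosh^2d(x,z)\ge1$. Since
$\int\EE_x\cosh^2d(x,z)\,d\mu=1+e_k$, Jensen's inequality yields
\[
\int V\,d\mu\le\frac{e_k}{1+e_k}.
\]
Together with \eqref{CR}, this proves \eqref{hyp}.
\end{proof}

\section{Symmetrization into model spaces}

The Schwarz symmetrization of a domain $D$ in $\mathbb K^m(b)$ is the ball $B^b_T$
with $\Vol(B^b_T)=\Vol(D)$. We pass from isoperimetry to the Poisson equation by
Talenti's classical argument \cite{Ta}, in the following form.

\begin{proposition}\label{talenti}
Let $\psi$ be positive and continuous on $(0,\Vol(D)]$. Suppose that
$\Vol(\partial U)\ge\psi(\Vol(U))\Vol(U)$ for every domain $U\subset D$. Then
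\[
\tors(D)\le\int_0^{\Vol(D)}\frac{dv}{\psi(v)^2}.
\]
\end{proposition}

\begin{proof}
By hypothesis every component of $D$ has nonempty boundary, so $E$ is well
defined. Let $v(s)=\Vol\{E>s\}$. At a regular value $s\in(0,\max E)$, the
divergence theorem and the coarea formula give
\[
\int_{\{E=s\}}|\nabla E|=v(s),\qquad\int_{\{E=s\}}|\nabla E|^{-1}=-v'(s).
\]
By the Cauchy--Schwarz inequality and the hypothesis, $\psi(v)^2v\le-v'$.

Put $\Phi(v)=\int_v^{\Vol(D)}x^{-1}\psi(x)^{-2}dx$. The function $\Phi(v(s))$ is
nonnegative and nondecreasing. By Sard's theorem its derivative is at least $1$
almost everywhere. Thus $s\le\Phi(v(s))$, and so $s\le\Phi(v)$ whenever $v<v(s)$.
Therefore
\[
\tors(D)=\int_0^\infty v(s)\,ds\le\int_0^{\Vol(D)}\Phi(v)\,dv
=\int_0^{\Vol(D)}\frac{dv}{\psi(v)^2}.\qedhere
\]
\end{proof}

\section{Main results}

Put $\kappa=c_m^{1/m}$ if $b=0$, and $\kappa=m^{-C_0/m}$ if $b<0$. In both cases
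$\kappa\to1$ as $m\to\infty$.

\begin{theorem}\label{main}
Let $N^n$ be a Cartan--Hadamard manifold with $K_N\le b\le0$. Let $D$ be any domain
in an immersed submanifold $P^m$, with $|H_P|\le h$ on $D$. Let $B^b_T$ be the
Schwarz symmetrization of $D$, and assume $mh\,q_b(T)<\kappa$. Then
\[
\tors(D)\le\frac{\tors(B^b_T)}{\big(\kappa-mh\,q_b(T)\big)^2}.
\]
In particular, if $P$ is minimal, then $\tors(D)\le\kappa^{-2}\tors(B^b_T)$ for
every domain $D$.
\end{theorem}

\begin{proof}
Let $U\subset D$ be a domain with symmetrization $B^b_r$, so that $r\le T$.
Theorem \ref{isop} and Lemma \ref{profile} give
$\PP(U)/\Vol(U)\ge\kappa/q_b(r)$. Since $q_b$ is increasing,
\[
\frac{\Vol(\partial U)}{\Vol(U)}\ge\frac\kappa{q_b(r)}-mh
\ge\frac{\kappa-mh\,q_b(T)}{q_b(r)}.
\]
The theorem follows from Proposition \ref{talenti} and \eqref{model}.
\end{proof}

If we compare with the flat model, the gain from negative curvature can absorb the
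factor $\kappa^{-2}$.

\begin{theorem}\label{exact}
Let $P^m$ be minimal in a Cartan--Hadamard manifold with $K_N\le b<0$. Let
$D\subset P$ be a domain whose volume radius $R$ satisfies
\[
\frac{|b|R^2}{1+|b|R^2}\ge\frac{3C_0\log m}m .
\]
Then
\[
\tors(D)\le\tors(B^0_R)=\frac{\omega_mR^{m+2}}{m(m+2)} .
\]
\end{theorem}

\begin{proof}
Write $v=\omega_mr^m$. By Theorem \ref{isop}(ii) and Proposition \ref{talenti},
\begin{align*}
\kappa^2\tors(D)&\le\int_0^{\Vol(D)}\frac{r^2\,dv}{m^2(1+|b|r^2)}
\le\int_0^{\Vol(D)}\frac{r^2}{m^2}\Big(1-\frac{|b|r^2}{1+|b|R^2}\Big)dv\\
&=\Big(1-\frac{m+2}{m+4}\cdot\frac{|b|R^2}{1+|b|R^2}\Big)\tors(B^0_R).
\end{align*}
Since $\frac{m+2}{m+4}\ge\frac23$, the last bracket is at most
$1-2C_0m^{-1}\log m\le\kappa^2$.
\end{proof}

\begin{remark}
Balls in a totally geodesic $\mathbb K^m(b)\subset\mathbb K^n(b)$ give equality in
\eqref{SV}. The best factor for minimal submanifolds therefore lies in
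$[1,\kappa^{-2}]$, and it tends to $1$ as $m\to\infty$. Our argument does not
decide whether it equals $1$ in each dimension. For extrinsic balls centered on $P$
it does, by \cite[Theorem 5.3]{HMP}, which moreover needs only radial curvature
bounds. The lower bound \cite[Theorem 5.1]{HMP} has no analogue for arbitrary
domains, since thin domains of fixed volume in $\erre^m$ have arbitrarily small
torsional rigidity.
\end{remark}

\section{Average mean exit time function}

The quotient $\tors(D)/\Vol(D)$ is studied in \cite[Section 7]{HMP} along
exhaustions by extrinsic balls. For $b<0$ and minimal $P$, its limit is at most
$q_b(\infty)^2=(m-1)^{-2}|b|^{-1}$. For arbitrary domains we have the following.
The second bound uses only the classical linear isoperimetric inequality.

\begin{corollary}
Let $P^m$ be minimal in a Cartan--Hadamard manifold with $K_N\le b<0$. Every domain
$D\subset P$, with symmetrization $B^b_T$, satisfies
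\[
\frac{\tors(D)}{\Vol(D)}\le
\min\Big\{m^{2C_0/m}\,\frac{\tors(B^b_T)}{\Vol(B^b_T)},\ q_b(\infty)^2\Big\}.
\]
Consequently $\limsup\tors(D)/\tors(B^b_T)\le1$ along any sequence of such
configurations in which $m+\sqrt{|b|}\,T\to\infty$.
\end{corollary}

\begin{proof}
The first bound is Theorem \ref{main}. The second follows from Proposition
\ref{talenti} with $\psi=(m-1)\sqrt{|b|}$, which is admissible by Lemma
\ref{cheeger}.

For the last assertion, scale so that $b=-1$. Passing to a subsequence, we may
assume that either $m\to\infty$, or $m$ is fixed and $T\to\infty$. In the first
case use the first bound. In the second case, \eqref{model} shows that
$\tors(B^b_T)/\Vol(B^b_T)\to q_b(\infty)^2$, and we use the second bound.
\end{proof}

\end{document}
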